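# Hairy AdS black holes from minimal surfaces in the 4D Einstein–nonlinear σ-model: exact solutions, stability and a new phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed minimal surface of positive genus in the target space of a nonlinear sigma model is shown to generate a family of exact static AdS black holes. The toroidal pionic black hole of Astorino, Canfora, Giacomini and Ortaggio corresponds to the Clifford torus, and the $SU(2)$ model admits non-BPS solutions of every higher genus. For the whole uncharged class, a necessary and sufficient condition for mode stability under all coupled perturbations of the metric and the matter field is derived. The toroidal black hole is stable at all temperatures if and only if $4\pi GK\ge 64/9$. For every smaller coupling it is unstable below a critical temperature, and a new family of hairy black holes branches off from it. The new solutions have the same boundary data and a larger entropy at equal mass. At weak coupling they also have a lower free energy at equal temperature.

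## 1 Introduction

The $SU(2)$ nonlinear sigma model describes pions at low energy, and it is one of the few realistic matter models in which hairy black holes are known in closed form. In [1], an asymptotically locally AdS black hole with a toroidal horizon was constructed. Its metric is that of the axionic black holes [2,3], and its free energy lies below that of the vacuum black hole at every temperature.

This solution has since been extended to NUT and Robinson–Trautman spacetimes [4] and to $SU(N)$ [5]. More recently, "bumpy" black holes have been obtained from holomorphic (BPS) maps into a two-sphere or another Kähler target [6–8].

Two questions remain. First, dynamical stability was left open in [5,6,8], although decoupled perturbation equations are known for free axions [9]. Second, the two solutions compared in [1] have different boundary values of the pion field. That comparison therefore does not decide whether the hairy black hole is preferred among configurations with its own boundary data.

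Here we enlarge the class of solutions and address both questions. We show that the static solutions whose matter field depends only on the horizon coordinates correspond to minimal surfaces in the target. We then reduce their full linear stability problem to one eigenvalue, which we compute exactly for the black hole of [1]. Finally, we prove that a thermodynamically preferred family bifurcates from that black hole.

The stability criterion is analogous to the one for higher-dimensional vacuum black holes with Einstein horizons [10,11]. There the relevant modes are transverse traceless tensors on the horizon. In our case such modes arise from the mixing of the metric with the sigma model, and we prove that no other mode can grow.

Section 2 fixes the conventions and section 3 constructs the solutions. Their stability is analyzed in section 4. The new phase and its thermodynamics are treated in section 5, and section 6 contains the conclusions.

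## 2 The action

Let $Y$ be a map from spacetime to a Riemannian target, whose scalar product is denoted by a dot. For pions the target is the unit sphere $S^3=SU(2)$. The action is

$$S_{\rm tot}=\frac1{16\pi G}\int d^4x\sqrt{-g}\Big(\mathcal R+\frac6{\ell^2}\Big)-\frac K2\int d^4x\sqrt{-g}\;\partial^\mu Y\cdot\partial_\mu Y ,\qquad K>0. \tag{1}$$

With $\kappa=4\pi GK$ and $\mathcal S_{\mu\nu}=\partial_\mu Y\cdot\partial_\nu Y$, the field equations read

$$\mathcal R_{\mu\nu}=-\frac3{\ell^2}g_{\mu\nu}+2\kappa\,\mathcal S_{\mu\nu},\qquad \tau_g(Y):=g^{\mu\nu}\nabla_\mu\partial_\nu Y=0 . \tag{2}$$

## 3 Black hole solutions

### 3.1 Black holes from minimal surfaces

Let $(\Sigma,\gamma)$ be a closed, connected, oriented surface of genus $\mathfrak g$, with area $\sigma$, Gaussian curvature $\mathcal K$ and connection $D$. We take

$$ds^2=-f(r)dt^2+\frac{dr^2}{\tilde f(r)}+r^2\gamma_{AB}dx^Adx^B,\qquad Y=Y(x^A)\ \text{ nonconstant}. \tag{3}$$

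The difference of the $tt$ and $rr$ equations gives $\tilde f=f$ after a rescaling of $t$. The angular equations are then

$$\big[\mathcal K-(rf)'+3r^2/\ell^2\big]\gamma_{AB}=2\kappa\,\mathcal S_{AB}.$$

Put $e=\gamma^{AB}\mathcal S_{AB}$ and separate variables. The system (2) becomes equivalent to

$$f=k-\frac\mu r+\frac{r^2}{\ell^2},\qquad \tau_\gamma(Y)=0,\qquad \mathcal S_{AB}=\frac e2\gamma_{AB},\qquad \mathcal K-\kappa e=k, \tag{4}$$

with constants $k$ and $\mu$. The last three are the two-dimensional harmonic-Einstein equations (cf. [12]).

The second and third equations say that $Y$ is harmonic and weakly conformal. In other words, $Y$ is a possibly branched **minimal surface** in the target, of area $\mathcal A=\frac12\int e$. Integrating the last equation gives

$$k\sigma=4\pi(1-\mathfrak g)-2\kappa\mathcal A . \tag{5}$$

Conversely, take a closed minimal surface for which the right-hand side of (5) is negative, as it always is for $\mathfrak g\ge1$. Fix any $k<0$, its size being only a normalization of $r$ and $t$. Only the conformal factor of $\gamma$ remains to be found.

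By solving a Poisson equation, we can choose $\gamma_0$ in the conformal class so that $\kappa e_0-\mathcal K_0>0$ everywhere. For $\gamma=\exp(2\omega)\gamma_0$, the last equation of (4) is

$$\Delta_0\,\omega=|k|\exp(2\omega)-(\kappa e_0-\mathcal K_0). \tag{6}$$

Large negative and large positive constants are sub- and supersolutions, so a smooth solution exists (cf. [13]). It is unique by the maximum principle.

*Hence each closed minimal surface of genus $\mathfrak g\ge1$ determines exactly one family (3), parametrized by $\mu$, for every value of the coupling.*

Lawson [14] proved that $S^3$ contains closed embedded minimal surfaces of every genus. For $\mathfrak g\ge1$ they lie in no two-sphere, so the corresponding pionic black holes are not of the BPS type [6–8]. As in [1], a Maxwell field only adds $q^2/r^2$ to $f$. We set $q=0$ from now on.

Let $r_+$ be the largest root of $f$ and let $s=r_+^2/\ell^2$. The temperature, entropy and mass are

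$$T=\frac{k+3s}{4\pi r_+},\qquad S=\frac{\sigma r_+^2}{4G},\qquad M=\frac{\sigma\mu}{8\pi G},\qquad \mu=r_+(k+s). \tag{7}$$

They satisfy $dM=T\,dS$. We always assume $T>0$.

### 3.2 The toroidal black hole

The solution of [1] is given by the Clifford torus in $S^3\subset\mathbb C^2$:

$$Y=(\cos H\,e^{i\theta},\ \sin H\,e^{i\varphi}),\qquad H=\frac\pi4,\qquad \gamma=d\theta^2+d\varphi^2 . \tag{8}$$

Here $\theta$ and $\varphi$ have periods $2\pi k_1$ and $2\pi k_2$, with $k_1,k_2$ positive integers. One has $e=1$ and $k=-\kappa$. In the rescaled coordinates of [1], $b^2=4\pi^2\kappa$ and the temperature is $2\pi T$.

## 4 Stability of the black hole solutions

This section applies to every solution of (4), with any target and any sign of $k$. Let $r_*=-\int_r^\infty dr/f$ and $v=t+r_*$. A *growing mode* is a solution of the linearization of (2) with the following properties:

- It is proportional to $e^{\Omega v}$ with ${\rm Re}\,\Omega>0$, and it is not pure gauge.
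- $r^{-2}\delta g$ and $\delta Y$ are smooth in the coordinates $(v,1/r,x^A)$ for $r_+\le r\le\infty$.
- It leaves the conformal boundary metric and the boundary value of $Y$ unchanged.

We call a black hole *stable* if it has no growing mode.

### 4.1 The stability criterion

Consider the energy $E(h,Y)=\int_\Sigma h^{AB}\mathcal S_{AB}$ on metrics $h$ with the same area form as $\gamma$. A variation is a pair $\Psi=(\chi,X)$, where $\delta h=2\chi$ is trace-free and $X=\delta Y$. We use the norm

$$(\Psi,\Psi)=\int_\Sigma\Big(\tfrac12\chi_{AB}\chi^{AB}+\kappa\,X\cdot X\Big).$$

The gradient of $\kappa E/2$ is $(-2\kappa\mathcal S_{\langle AB\rangle},-\tau_h(Y))$, where angle brackets denote the symmetric $h$-trace-free part. It vanishes on the background. Its linearization is therefore the symmetric operator

$$L\Psi=\big(-2\kappa\,\delta\mathcal S_{\langle AB\rangle},\,-\delta\tau\big),\qquad \delta\mathcal S_{\langle AB\rangle}=2\,\partial_{\langle A}Y\cdot D_{B\rangle}X-e\,\chi_{AB}, \tag{9}$$

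and $(\Psi,L\Psi)$ is the quadratic term in the expansion of $\kappa E$.

A vector field $\zeta$ on $\Sigma$, combined with the Weyl rescaling that restores the area form, generates the variation $P\zeta$. The operator $P$ and its adjoint are

$$P\zeta=(D_{\langle A}\zeta_{B\rangle},\ \zeta^A\partial_AY),\qquad (P^\dagger\Psi)_A=-\tfrac12D^B\chi_{AB}+\kappa\,\partial_AY\cdot X .$$

Since $E$ is invariant under diffeomorphisms and Weyl rescalings, $LP=0$ and $P^\dagger L=0$. Using (4) and the Hodge Laplacian $\Delta_H=-D^2+\mathcal K$ on one-forms, we find

$$B:=2P^\dagger P=-\tfrac12(D^2+\mathcal K)+\kappa e=\tfrac12\Delta_H-k . \tag{10}$$

The nonconstant functions $\mathcal K$ and $e$ have combined into the constant $k$. This is what will make the perturbations separable. Moreover $B>0$, because $\int\zeta^A(B\zeta)_A\ge\kappa\int e|\zeta|^2$ and $e$ vanishes only at isolated branch points.

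Every $\Psi$ thus splits uniquely and orthogonally as

$$\Psi=\Psi_T+P\zeta,\qquad P^\dagger\Psi_T=0 . \tag{11}$$

The operator $L+PP^\dagger$ preserves this splitting. It is elliptic, with principal part $-\frac14D^2$ on $\chi$ and $-D^2$ on $X$. Hence $\ker P^\dagger$ has a complete basis of smooth eigenvectors of $L$, with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$.

We also need a radial quantity. With $z=r/r_+$, so that $f=k(1-1/z)+s(z^2-1/z)$, define

$$\nu(s)=\inf_\psi\frac{\int_1^\infty z^2f\,\psi'^2\,dz}{\int_1^\infty\psi^2\,dz}, \tag{12}$$

where $\psi$ vanishes at large $z$. This is the lowest eigenvalue of a Sturm–Liouville problem with discrete spectrum. Its eigenfunction is positive, regular at $z=1$ and $O(z^{-3})$ at infinity.

The next three subsections prove the following statement.

> *The black hole (3), (4) is stable if and only if*
> $$\lambda_1\ge-\nu(s). \tag{13}$$
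> *If $\lambda_1\ge-|k|/4$, all members of the family are stable. Otherwise there is a unique $s_c$ with $\nu(s_c)=-\lambda_1$, and the black hole is unstable exactly for $s<s_c$.*

### 4.2 The linearized equations

A gauge vector $\xi$ changes $\delta g_{rr}$, $\delta g_{rA}$ and $\gamma^{AB}\delta g_{AB}$ respectively by

$$2\partial_r\xi^v,\qquad r^2\gamma_{AB}\partial_r\xi^B+D_A\xi^v,\qquad 4r\xi^r+2r^2D_A\xi^A .$$

We set all three quantities to zero, integrating the first two conditions inward from infinity. The resulting $\xi$ is smooth up to the horizon. It obeys $\xi^v,\xi^A=O(1/r)$ and $\xi^r=O(r)$, so it preserves the boundary conditions. The metric is now in Bondi–Sachs form [15]:

$$ds^2=e^{2\beta}\Big[-\Big(f-\frac wr\Big)dv^2+2\,dv\,dr\Big]+r^2h_{AB}(dx^A-u^Adv)(dx^B-u^Bdv),\qquad h=\gamma+2\chi .$$

The fields $\chi$, $u$, $X$ and $r^{-2}\delta g_{vv}$ vanish at infinity.

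The $rr$ equation gives $\partial_r\beta=0$. The leading order of the angular trace equation then gives $\delta g_{vv}\simeq-4\beta r^2/\ell^2$. The boundary condition therefore forces $\beta=0$.

Let a prime denote $\partial_r$ and an overdot $\partial_v$. Put $\Pi_A=r^4u_A'$ and $\vartheta=D_Au^A$. To first order,

$$\begin{aligned}
\delta\mathcal R_{rA}&=D^B\chi'_{AB}-\frac{\Pi_A'}{2r^2},\\
\delta\mathcal R_{\langle AB\rangle}&=-2r(r\dot\chi_{AB})'-(r^2f\chi_{AB}')'-D_{\langle A}(r^2u_{B\rangle})',\\
\delta(h^{AB}\mathcal R_{AB})&=2D^AD^B\chi_{AB}+2w'-\frac{(r^4\vartheta)'}{r^2},\\
\delta(\mathcal R_{vA}+u^B\mathcal R_{AB})&=\frac{\dot\Pi_A+f\Pi_A'}{2r^2}+D^B(\dot\chi_{AB}+D_{\langle A}u_{B\rangle})+\frac12D_A\Big[\Big(\frac wr\Big)'-\vartheta\Big],\\
\delta\mathcal R^r{}_v&=\frac{\dot w}{r^2}-\frac{D^2w}{2r^3}-\dot\vartheta+\frac{f'\vartheta}2-\frac{f(r^2\vartheta)'}{2r^2}.
\end{aligned}$$

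The one remaining Einstein equation follows from the Bianchi identity. The linearized matter equation is

$$2r(r\dot X)'+(r^2fX')'+(r^2u^A)'\partial_AY+\delta\tau=0 .$$

Together with the $\langle AB\rangle$ equation, it takes the form

$$2r(r\dot\Psi)'+(r^2f\Psi')'+P(r^2u)'=L\Psi .$$

The matter sources of the other four listed equations are, in order,

$$2\kappa\,\partial_AY\cdot X',\qquad 4\kappa D^A(\partial_AY\cdot X),\qquad 2\kappa\,\partial_AY\cdot(\dot X+u^B\partial_BY),\qquad 0 .$$

In these equations $\Psi$ therefore enters only through $P^\dagger\Psi$. Inserting (11), the system splits into a single equation for $\Psi_T$,

$$2\Omega r(r\Psi_T)'+(r^2f\Psi_T')'=L\Psi_T , \tag{14}$$

and a closed system for $(\zeta,u,w)$:

$$\Pi'=-2r^2B\zeta',\qquad 2\Omega r(r\zeta)'+(r^2f\zeta')'+(r^2u)'=0, \tag{15}$$

$$w'=D^A(B\zeta)_A+\frac{(r^4\vartheta)'}{2r^2}, \tag{16}$$

$$\frac{\Omega\Pi+f\Pi'}{2r^2}-B(\Omega\zeta+u)+\frac12D\Big[\Big(\frac wr\Big)'-\vartheta\Big]=0,\qquad \delta\mathcal R^r{}_v=0 . \tag{17}$$

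Gauge transformations change $\Psi$ only by elements of the image of $P$, so $\Psi_T$ is gauge invariant.

### 4.3 The transverse sector

Let $\psi(r)$ be the coefficient of an eigenvector of $L$ with eigenvalue $\lambda$, and put $\hat\psi=e^{\Omega r_*}\psi$. Equation (14) becomes

$$\Omega^2\frac{r^2}f\hat\psi-(r^2f\hat\psi')'+\lambda\hat\psi=0 .$$

The exponents at infinity are $0$ and $-3$, so the boundary condition gives $\hat\psi=O(r^{-3})$. At the horizon $\hat\psi$ decays exponentially in $r_*$. Multiplying by the complex conjugate and integrating,

$$\Omega^2\int\frac{r^2}f|\hat\psi|^2dr+\int\big(r^2f|\hat\psi'|^2+\lambda|\hat\psi|^2\big)dr=0 .$$

If $\lambda\ge-\nu$, the second integral is nonnegative. Since $\Omega^2\notin(-\infty,0]$, this forces $\psi=0$.

If $\lambda<-\nu$, the second integral is negative for some test function. Because $f$ has a simple zero, a logarithmic cutoff lets us take that function to vanish near $r_+$.

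Now $r\hat\psi$ obeys a Schrödinger equation in $r_*$ with potential $f(\lambda/r^2+f'/r)$. This potential decays exponentially at the horizon and behaves as $2/r_*^2$ at the boundary, so the essential spectrum is $[0,\infty)$. There is thus an eigenvalue $-\Omega^2<0$. The corresponding $\psi$ is the regular Frobenius solution at both ends. With $\zeta=u=w=0$, it is a growing mode.

To find the range of $\nu$, we use Hardy's inequality

$$\int_1^\infty(z-1)^2\psi'^2dz\ge\tfrac14\int_1^\infty\psi^2dz ,$$

which is sharp and invariant under rescalings of $z-1$. The coefficient of $s$ in $z^2f$ is $z(z^3-1)\ge(z-1)^2$. Hence $\nu$ is concave, strictly increasing and unbounded.

At the lower end $s=\max(0,-k/3)$, the function $z^2f$ equals $\frac13|k|z(z+2)(z-1)^2$ for $k<0$ and $kz(z-1)$ for $k\ge0$. Both are at least $|k|(z-1)^2$. They approach this bound as $z\to1$ and $z\to\infty$, respectively. Thus $\nu$ takes each value in $(|k|/4,\infty)$ exactly once.

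### 4.4 The remaining sector

We now show that (15)–(17) force $\zeta=u=w=0$. Expand $\zeta$ and $u$ in eigenforms of $\Delta_H$, each chosen exact or coclosed. We use the same letters for the coefficients of one such form, with eigenvalue $n\ge0$. By (10), $B$ acts on it as the number

$$a=\frac n2-k>0 .$$

Inserting series in $1/r$ into (15) shows that $\zeta,u=O(r^{-3})$. Thus $\Pi$ has a limit $\Pi_\infty$, and (16) gives $w=w_0+O(1/r)$. Let $m$ be the coefficient of the eigenform in $Dw_0$; it vanishes for coclosed forms. The order $r^{-2}$ of (17) gives

$$\Omega\Pi_\infty+(f\Pi')_\infty=m,\qquad\text{and, for exact forms,}\quad \Omega m=-\frac{n\,\Pi_\infty}{2\ell^2}. \tag{18}$$

Apply $-2a\,r^2\partial_r\,r^{-1}$ to the second equation of (15) and eliminate $\zeta$ with the first. The result is a total derivative:

$$\Big[2\Omega(r\Pi'-\Pi)+r(f\Pi')'-2f\Pi'-\frac{2a\Pi}r\Big]'=0 .$$

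By (18) the bracket equals $-2m$. So $\Phi=\Pi/r$ obeys a Regge–Wheeler equation with a source:

$$\mathcal D\Phi:=2\Omega\Phi'+(f\Phi')'-\Big(\frac n{r^2}-\frac{3\mu}{r^3}\Big)\Phi=-\frac{2m}{r^2},\qquad\Phi(\infty)=0 . \tag{19}$$

For exact forms, (18) also gives $(f\Phi')_\infty=2\Omega m/n$.

Introduce $\rho=2a+3\mu/r$. This function is monotonic, with $\rho(\infty)=2a>0$ and $\rho(r_+)=n+4\pi Tr_+>0$. It is therefore positive outside the horizon for either sign of $\mu$. Direct substitution gives

$$\mathcal D\rho=-\frac{2(3\mu\Omega+an)}{r^2}. \tag{20}$$

Let $R$ be any regular solution of $\mathcal DR=0$, and put $\hat R=e^{\Omega r_*}R$. Multiply its equation by the complex conjugate and integrate by parts, using (20) with $\Omega=0$ to rewrite the potential. With $\partial_*=\partial/\partial r_*$ and the norm of $L^2(dr_*)$, we obtain

$$\Omega^2\|\hat R\|^2+\mathcal U=\overline{\hat R}\Big(\partial_*\hat R+\frac{3\mu}{2a\ell^2}\hat R\Big)\Big|_{r_*=0}, \tag{21}$$

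where

$$\mathcal U=\int\Big(\rho^2\big|\partial_*(\hat R/\rho)\big|^2+\frac{2anf}{r^2\rho}|\hat R|^2\Big)dr_*\ge0 .$$

If $m=0$, take $R=\Phi$. The boundary term in (21) vanishes, and so $\Phi=0$.

Suppose instead that $m\ne0$, so that the form is exact and $n>0$. By (19) and (20),

$$R=(3\mu\Omega+an)\Phi-m\rho$$

solves $\mathcal DR=0$, with $R(\infty)=-2am\neq0$. The value of $(f\Phi')_\infty$ gives

$$\partial_*\hat R+\frac{3\mu}{2a\ell^2}\hat R=c\,\Omega^2\hat R\quad\text{at }r_*=0,\qquad c=-\frac{3\mu}{an}. \tag{22}$$

Boundary conditions of this type are known for Schwarzschild–AdS [16,17]. Here we must also handle $\mu<0$.

Since $\mathcal U>0$, equations (21) and (22) show that $\Omega$ is real and that

$$\|\hat R\|^2<c\,|\hat R(0)|^2 . \tag{23}$$

This is impossible for $\mu\ge0$.

For $\mu<0$, put $\Omega_0=1/c>0$. By (20), $\hat R_0=e^{\Omega_0r_*}\rho$ solves the homogeneous equation with $\Omega=\Omega_0$. It also satisfies (22), and hence (23). There are two cases.

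If $\Omega\ne\Omega_0$, Green's identity and (22) give

$$\int\hat R\hat R_0\,dr_*=c\,\hat R(0)\hat R_0(0).$$

By the Cauchy–Schwarz inequality, this contradicts (23) for $\hat R$ and $\hat R_0$.

If $\Omega=\Omega_0$, equation (19) can be written as

$$\big[e^{2\Omega r_*}f\rho^2(\Phi/\rho)'\big]'=-2m\,e^{2\Omega r_*}\rho/r^2 .$$

Integration over the exterior gives $4a\Omega m/n=-2m\int e^{2\Omega r_*}\rho\,r^{-2}dr$. The coefficients of $m$ on the two sides have opposite signs, which is again a contradiction.

Thus $m=0$ and $\Pi=0$ for every eigenform. It follows that $u=\zeta=0$, and by (16) that $w$ is independent of $r$ and $x^A$. The last equation of (17) then gives $w=0$. This completes the proof of the criterion (13).

### 4.5 General consequences

**BPS solutions.** Let $Y$ be holomorphic and the target Kähler. Then $E(h,Y)$ is bounded below by a topological invariant that does not depend on $h$, and the background saturates the bound. Hence $L\ge0$. *The uncharged four-dimensional bumpy AdS black holes of [6–8] with compact horizon are stable at all temperatures in their Kähler models.*

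**The Morse index.** Suppose that $Y$ is an immersion. If $d_1,d_2$ are the singular values of $dY$, the energy density is $2d_1d_2+(d_1-d_2)^2$, and the first term integrates to twice the area. Expanding to second order (cf. [18]),

$$(\Psi,L\Psi)=\kappa\,\mathcal A''(X)+\kappa\int_\Sigma\frac{\delta\mathcal S_{\langle AB\rangle}\,\delta\mathcal S^{\langle AB\rangle}}e , \tag{24}$$

where $\mathcal A''$ is the second variation of area. By (9), for each $X$ the last term vanishes for one choice of $\chi$. *The number of negative eigenvalues of $L$ therefore equals the Morse index of the minimal surface.* In particular, stable minimal surfaces give stable black holes.

**Strong coupling.** For an immersion, choose $J>0$ such that $\mathcal A''(X)\ge-J\int|X|^2dA_0$, where $\gamma_0$ is now the induced metric. Take $k=-1$. Evaluating (6) at the minimum of $\omega$ gives $\exp(2\omega)\ge2\kappa-\max\mathcal K_0$. By (24), $\lambda_1\ge-1/4$ as soon as $2\kappa\ge4J+\max\mathcal K_0$. *For every positive genus, the $SU(2)$ model thus has black holes that are stable at all temperatures, provided the coupling is large enough.*

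**Instability in $SU(2)$.** For the target $S^3\subset\mathbb R^4$ and $\chi=0$, one has $(\Psi,L\Psi)=\kappa\int(|\partial X|^2-e|X|^2)$. Following the usual averaging argument [19], take $X=\epsilon_i-(\epsilon_i\cdot Y)Y$ and sum over an orthonormal basis $\epsilon_i$ of $\mathbb R^4$. Since $\sum|\partial X|^2=2e$ and $\sum|X|^2=3$,

$$\lambda_1\le-\frac{2\mathcal A}{3\sigma}.$$

The spherical solutions of [6] with $k>0$ have $\mathcal A\ge4\pi$ and, by (5), $k\sigma<4\pi$. Hence $\lambda_1<-k/4$. They are stable in the $S^2$ model, but *in the full $SU(2)$ theory they are unstable when sufficiently small*.

### 4.6 The toroidal black hole

For the solution (8), write $X=\eta\,\partial_HY+\xi^A\partial_AY$, $\chi_{\theta\theta}=\chi_+$ and $\chi_{\theta\varphi}=\chi_\times$. The norm is

$$(\Psi,\Psi)=\int\Big(\chi_+^2+\chi_\times^2+\kappa\eta^2+\frac\kappa2|\xi|^2\Big).$$

The Clifford torus has induced metric $\gamma/2$ and Jacobi operator $-\Delta_{\gamma/2}-4$. Equation (24) therefore gives

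$$(\Psi,L\Psi)=\kappa\int\big[|D\eta|^2-2\eta^2+2(\eta+t_+)^2+2t_\times^2\big],$$

where

$$t_+=\chi_+-\tfrac12(\partial_\theta\xi^\theta-\partial_\varphi\xi^\varphi),\qquad t_\times=\chi_\times-\tfrac12(\partial_\varphi\xi^\theta+\partial_\theta\xi^\varphi).$$

Consider a Fourier mode of momentum $p=(j_1/k_1,\,j_2/k_2)$, with $j_1,j_2\in\mathbb Z$. The linear forms $\eta,t_+,t_\times$ are mutually orthogonal, and their common kernel is the image of $P$. The squared norm of $\eta$ is $1/\kappa$, and that of $t_+$ and $t_\times$ is $1+p^2/2\kappa$. In the corresponding orthonormal basis of $\ker P^\dagger$,

$$L=\begin{pmatrix}p^2&\sqrt{2p^2+4\kappa}\\ \sqrt{2p^2+4\kappa}&p^2+2\kappa\end{pmatrix}\oplus\,(p^2+2\kappa).$$

The complete spectrum consists of $p^2+2\kappa$ and

$$\lambda_\pm(p)=p^2+\kappa\pm\sqrt{\kappa^2+4\kappa+2p^2}. \tag{25}$$

Negative eigenvalues occur exactly for $p^2<2$. For $k_1=k_2=1$ there are five of them, in agreement with the known Morse index of the Clifford torus [20].

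For $\kappa\ge\sqrt5-2$, the eigenvalue $\lambda_-$ increases with $p^2$, so $\lambda_1=\lambda_-(0)$. For every $\kappa$ we have $\lambda_1\le\lambda_-(0)$, and

$$\lambda_-(0)\ge-\frac\kappa4\iff\frac{5\kappa}4\ge\sqrt{\kappa^2+4\kappa}\iff\kappa\ge\frac{64}9 .$$

Combined with (13), this gives the following result.

> *For all $k_1,k_2$, the black hole of [1] is stable at every temperature if and only if $4\pi GK\ge64/9$. For any smaller coupling it is unstable exactly for $0<T<T_c$, where $T_c$ is fixed by (7) and $\nu(s_c)=-\min_p\lambda_-(p)$.*

The threshold can be bounded explicitly. The test function $z^{-3}$ in (12) gives $\nu\le(15s-3\kappa)/2$. For the positive function $\psi=z^{-2}$,

$$-\frac{(z^2f\psi')'}{\psi}=2\Big[\kappa+\frac{2(s-\kappa)}z+sz^2\Big]$$

is increasing on $z\ge1$, so $\nu\ge6s-2\kappa$. Therefore

$$\frac{2|\lambda_1|+3\kappa}{15}\le s_c\le\frac{|\lambda_1|+2\kappa}6 . \tag{26}$$

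For physical pions $\kappa$ is extremely small. Taking $k_1=k_2=1$ and $\kappa\to0$ gives $\lambda_1\to1-\sqrt2$, and hence $0.056<\ell T_c<0.063$. The unstable range of temperatures thus remains finite at weak coupling.

## 5 Thermodynamic behavior: a new hairy phase

### 5.1 Existence

Let $\kappa<64/9$ and define $s_0$ by $\nu(s_0)=-\lambda_-(0)$. At $s_0$ the homogeneous mode becomes static. To continue it nonlinearly, put $H=\pi/4+\eta(r)$ in the map (8) and take

$$ds^2=N\Big(-F\,dt^2+\frac{dr^2}F\Big)+r^2\big(e^{2\chi}d\theta^2+e^{-2\chi}d\varphi^2\big),$$

with $N,F,\chi$ functions of $r$. Define

$$y=(\chi,\sqrt\kappa\,\eta),\qquad W(y)=\cosh2\chi+\sin2\eta\,\sinh2\chi .$$

In this section a prime denotes $d/dz$. The field equations reduce to

$$N'=zN|y'|^2,\qquad(zF)'=N(3sz^2-\kappa W),\qquad(z^2Fy')'=\frac\kappa2N\nabla W, \tag{27}$$

the remaining one following from the Bianchi identity. We impose $F(1)=0$, $N(\infty)=1$ and $y=O(z^{-3})$. The boundary metric and the boundary pion field are then exactly those of [1].

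Take as unknown $Z=z^4y'$ in the Banach space $C([1,\infty],\mathbb R^2)$. It determines $y$ and $N$ by integration from infinity. With regularity at the horizon, (27) becomes

$$Z=\mathcal T_s(Z):=\frac{\kappa z^3}2\,\frac{\int_1^zN\nabla W\,d\bar z}{\int_1^zN(3s\bar z^2-\kappa W)\,d\bar z}.$$

The upper integral is $1-1/z$ times a weighted average of $\bar z^2N\nabla W$. The lower one is $z^3-1$ times a weighted average of $N(s-\kappa W/3\bar z^2)$. Since $3s>\kappa$, the latter average is bounded away from zero for small $Z$. Hence $\mathcal T_s$ is smooth and odd near $Z=0$.

Its linearization at zero is

$$\mathcal T_s'Z=\frac{z^2}f\int_1^z\mathbf My\,d\bar z,\qquad \mathbf M=\begin{pmatrix}2\kappa&2\sqrt\kappa\\2\sqrt\kappa&0\end{pmatrix}.$$

This operator is compact, because $Z\mapsto z^2y$ is compact by the Arzelà–Ascoli theorem. The eigenvalues of $\mathbf M$ are $\lambda_\pm(0)$, in agreement with (25).

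Let $\hat y$ be a unit eigenvector of $\mathbf M$ for $\lambda_-(0)$. Let $\psi>0$ be the minimizer of (12) at $s_0$, with $\int\psi^2=1$. The kernel of $1-\mathcal T'_{s_0}$ is spanned by $Z_0=z^4\psi'\hat y$.

An integration by parts shows that $\mathcal T'_s$ is symmetric for the pairing $\int fz^{-6}Z_1\cdot Z_2\,dz$. The range of $1-\mathcal T'_{s_0}$ is therefore the orthogonal complement of $Z_0$. At $s_0$ we have $\partial_s\mathcal T'_sZ_0=-(\partial_sf/f)Z_0$. The pairing of this vector with $Z_0$ is $-c_1$, where

$$c_1=\int_1^\infty z(z^3-1)\psi'^2dz>0 ,$$

so it does not lie in the range.

A one-dimensional kernel, a range of codimension one and this transversality condition are the hypotheses of the Crandall–Rabinowitz theorem [21]. It provides a smooth curve of nontrivial solutions through $(s_0,0)$. By oddness,

$$y=\varepsilon\,\psi\,\hat y+O(\varepsilon^3),\qquad s=s_0+O(\varepsilon^2).$$

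Iterating the integral equation shows that these solutions are smooth at the horizon, where $F'>0$. They are regular black holes whose pion field varies radially and is no longer confined to a surface in $S^3$.

### 5.2 Comparison with the toroidal black hole

We compare solutions with equal $r_+$, that is, with equal entropy. At infinity, $F=r^2/\ell^2-\kappa-\tilde\mu/r+\dots$ and $N=1+O(r^{-6})$. The mass is thus $\tilde M=\sigma\tilde\mu/8\pi G$. Integrating $(Nzf-zF)'$ with the help of (27) gives

$$\frac{\tilde\mu-\mu}{r_+}=\mathcal M[y]:=\int_1^\infty N\big[z^2f|y'|^2+\kappa(W-1)\big]dz,\qquad N=\exp\Big(-\int_z^\infty\bar z|y'|^2d\bar z\Big). \tag{28}$$

This is a mass functional of the type used in [22]. Its first variation is

$$\delta\mathcal M=\int\big(2z^2Fy'\cdot\delta y'+\kappa N\nabla W\cdot\delta y\big)dz ,$$

which vanishes on solutions.

On $\hat y$ one has $\chi=-\alpha\eta$, with $\alpha=-\lambda_-(0)/2\in(0,1)$. The quartic part of $W$ is $\frac23\chi^4+\frac83\eta\chi(\chi^2-\eta^2)$. At $s_0$ we also have

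$$z^2f\psi'^2+\lambda_-(0)\psi^2=(z^2f\psi\psi')',$$

which lets us integrate the contribution of $N-1$ by parts. The expansion of (28) is then

$$\mathcal M=c_1(s-s_0)\varepsilon^2+c_2\varepsilon^4+O(\varepsilon^6),$$

$$c_2=\frac{2\kappa}3\,\frac{\alpha^4+4\alpha(1-\alpha^2)}{(\alpha^2+\kappa)^2}\int\psi^4dz-\int z^3f\,\psi\,\psi'^3dz .$$

Both terms of $c_2$ are positive, because $z^2f\psi'=\lambda_-(0)\int_1^z\psi<0$. Stationarity of $\mathcal M$ under rescalings of $y$ gives $s-s_0=-2c_2\varepsilon^2/c_1+O(\varepsilon^4)$. The new family therefore lies at $s<s_0$, and

$$\tilde M-M=-\frac{\sigma r_+}{8\pi G}\,\frac{c_1^2}{4c_2}\,(s-s_0)^2+O\big((s-s_0)^3\big)<0 . \tag{29}$$

Since $M$ increases with $S$, we reach the following conclusion.

> *For every $4\pi GK<64/9$, the new black holes near the branching point have a larger entropy than the black hole of [1] with the same mass and the same boundary data.*

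We finally compare free energies. By (27), $\tilde\mu$ is the finite part of $-\int_{r_+}^\infty N(3r^2/\ell^2-\kappa W)\,dr$. This expression is stationary in $y$, so only the lower limit contributes to its derivative along the family. Hence $d\tilde\mu/dr_+=4\pi Tr_+$, which is the first law.

Using (29) and $\mu=\ell\sqrt s\,(s-\kappa)$, the function $\tilde M(S)$ is convex near the branching point if

$$(3s_0+\kappa)\,c_2>2s_0^2c_1^2 . \tag{30}$$

Let $\kappa\to0$. The bounds on $\nu$ used in (26) show that $s_0$ is of order $\kappa^{1/2}$. Thus $k/s_0\to0$, and $\psi$ tends to the minimizer of (12) with $k=0$. Consequently $c_1$ and $\int\psi^4$ have finite positive limits. Since $\alpha\simeq\kappa^{1/2}$, the constant $c_2$ grows as $\kappa^{-1/2}$.

The left-hand side of (30) therefore stays away from zero, while the right-hand side tends to zero. So (30) holds for all sufficiently small $\kappa$. Just below the branching temperature, each free energy is then the minimum over $S$ of the mass minus $TS$. By (29), *at weak coupling the new black hole also has the lower free energy at equal temperature.*

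## 6 Conclusions

The toroidal pionic black hole and the bumpy BPS black holes belong to one class of solutions, labeled by minimal surfaces in the target space. In the $SU(2)$ model this class contains non-BPS black holes of every positive genus.

For the uncharged solutions, mode stability is decided by the inequality (13), and for immersed surfaces the potentially unstable directions are counted by the Morse index. The black hole of [1] is stable at high temperature. It is stable at all temperatures only when $4\pi GK\ge64/9$. Below this coupling, a family with the same boundary data and a larger entropy branches off from it.

We have not proved decay or nonlinear stability, and we have not analyzed perturbations of the charged solutions. The new family has been constructed only near its branching point, and we do not claim that it is the global ground state. Indeed, (25) shows that at small coupling an inhomogeneous mode becomes unstable first, which suggests that striped phases also exist.
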